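\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{BILATERAL SERIES AND HYPERGEOMETRIC MONODROMY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\tr}{\mathrm{t}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{para}\textbf{\thepara. #1}}
\newcommand{\pf}{\par\medskip\textbf{Proof.} }
\newcommand{\separator}{\bigskip\begin{center}------\end{center}\bigskip}

\begin{document}

\maketitle

\begin{center}
\parbox{330pt}{\small \textbf{Abstract.}
We give a short proof of the theorem of Golyshev and Mellit that expresses
hypergeometric monodromy, in the gamma--normalized bases at $0$ and $\infty$,
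through generalized Vandermonde matrices. Both bases are jets of a single
trigonometric polynomial, the bilateral gamma series. The proof rests on
variation of constants and Cauchy's estimate. It treats the resonant and
non--resonant cases alike, and the indices may be complex.}
\end{center}

\bigskip
\bigskip

A regular hypergeometric equation has one basis of series solutions at $0$ and
another at $\infty$. The monodromy of each basis around its own point can be
read off from the series, so the problem is to relate the two. Golyshev and
Mellit \cite[5.8]{GM} showed that if the coefficients of the series are
normalized to be values of a gamma product, the answer involves only
Vandermonde and binomial matrices in the eigenvalues of the local monodromies.

Their proof, written for real indices, takes place on the unit circle, where
the series may diverge. It uses Stirling's formula in the whole plane, the
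Paley--Wiener theorem, a convolution of beta integrands, Poisson summation, and
boundary limits of tempered distributions. The connection problem itself is
classical; see \cite{Smith} for the logarithmic cases. Its usual solution is by
Mellin--Barnes integrals, from which Beukers \cite{Beukers} and Molag
\cite{Molag} derive monodromy matrices. There one bends an infinite contour
between two families of poles, proves convergence, justifies sending the contour
to infinity on either side, and converts the residues at multiple poles into
the chosen bases. The proof below needs none of these steps.

\separator

Fix $n\ge1$ and complex numbers $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$
such that no difference $\alpha_\nu-\beta_{\nu'}$ is an integer. Put
$\lambda=(-1)^n$, $\theta=z\,d/dz$, and
$$
P(s)=\prod_{\nu=1}^n(s-\alpha_\nu),\qquad
Q(s)=\prod_{\nu=1}^n(\beta_\nu-s),\qquad
L=P(\theta)-zQ(\theta).
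$$
The equation $Ly=0$ is the equation $\mathcal H_\lambda(\alpha,\beta)$ of
\cite{GM}. The coefficient of $\theta^n$ in $L$ is $1-\lambda z$, so the
singular points are $0,\lambda,\infty$. The associated gamma product is the
entire function
$$
\G(s)=\prod_{\nu=1}^n\frac1{\Gamma(s-\alpha_\nu+1)\,\Gamma(\beta_\nu-s+1)}.
$$

We regard $z=\rho e^{2\pi i\phi}$, with $\rho>0$ and $\phi\in\R$, as a point of
the universal cover of $\C^*$, so that $z^s=\rho^se^{2\pi i\phi s}$. Let $T$ be
the substitution $\phi\mapsto\phi+1$. Fix $l\in\Z$ and let
$$
U=\Bigl\{\,z:\ l-\frac n2<\phi<l+1-\frac n2\,\Bigr\}.
$$
This is the plane cut along the ray from $0$ through $\lambda$. It is simply
connected and free of singular points, so the solutions on $U$ form a space $W$
of dimension $n$. The monodromy $M_0$ acts on $y\in W$ as follows: continue $y$
from $U\cap\{\rho<1\}$ to all of $\{\rho<1\}$, apply $T$, and continue the
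result from $U\cap\{\rho<1\}$ to $U$. The monodromy $M_\infty$ is defined in
the same way with $\rho>1$ and $T^{-1}$. We write bases of $W$ as columns. If
an operator takes a basis $\mathbf y$ to $X\mathbf y$, its matrix in that basis
is the transpose $X^\tr$.

\separator

Here is the argument in brief. The two halves of the series
$\sum_{m\in\Z}\G(t+m)z^{t+m}$ converge on opposite sides of the unit circle.
Continue each to $U$ and add them. The sum is a solution that is entire and
periodic in $t$, and a growth estimate shows that it has only $n$ Fourier
coefficients. At the $\alpha$'s one half vanishes and we get the basis at $0$.
At the $\beta$'s the other half vanishes and we get the basis at $\infty$.
Evaluation of a trigonometric polynomial is given by a Vandermonde matrix, and
Theorem \ref{main} follows.

Most of these ingredients are known. The inhomogeneous equation for one half of
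the series is that of Frobenius's method, and it is a familiar way of continuing
bilateral series. The one--parameter family of solutions, and the use of its
Fourier coefficients as an intermediate basis, come from \cite{GM}, where they
live on the unit circle. Guillera and Rogers \cite{GR} continue the two halves
separately and exploit periodicity for an equation of order three. Guillera
\cite[Theorem 2, \S3]{G16} truncates the Fourier series by means of a growth
bound, which is conjectured there for a family of order five and stated for
Ramanujan--type series of odd order in \cite[\S2]{G23}. Zudilin
\cite[\S3]{Zudilin} records the finiteness of the expansion in any order, with
at most $n+1$ terms, and remarks that one of them is in fact absent.

What we add is the proof of the growth bound in Theorem \ref{trig}, and the
direct passage from it to the monodromy. Near its own singular point, each half
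is dominated by a geometric series. Since $L$ does not depend on $t$, variation
of constants carries this trivial bound across the unit circle at the cost of a
constant factor. The resulting bound leaves exactly $n$ frequencies.

\bigskip
\section{The growth of gamma products}

The functional equation of the gamma function gives
\begin{equation}\label{rec}
P(s+1)\,\G(s+1)=Q(s)\,\G(s).
\end{equation}

\para{Proposition.}\label{ratio}
For every $\eta>1$ one has $|\G(s\pm1)|\le\eta\,|\G(s)|$ as soon as $|s|$ is
large enough.

\pf This follows from \eqref{rec}, since $|Q(s)/P(s+1)|\to1$ as
$|s|\to\infty$. \qed

\para{Proposition.}\label{strip}
There is an $N$ such that $\G(\sigma+i\tau)=O(|\tau|^Ne^{\pi n|\tau|})$ as
$\tau\to\pm\infty$, uniformly for $0\le\sigma\le1$.

\pf For real $x\ge1$ and real $y$, the classical product formulas for the gamma
function and the sine give
$$
\left|\frac{\Gamma(x)}{\Gamma(x+iy)}\right|^2
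=\prod_{k\ge0}\Bigl(1+\frac{y^2}{(x+k)^2}\Bigr)
\le\frac{\sinh\pi y}{\pi y}\le e^{\pi|y|}.
$$
Applying $1/\Gamma(s)=s/\Gamma(s+1)$ a fixed number $K$ of times, we get
$1/\Gamma(x+iy)=O((1+|y|)^Ke^{\pi|y|/2})$ for $x$ in any given bounded
interval. In each of the $2n$ factors of $\G(\sigma+i\tau)$, $x$ is bounded and
$|y|=|\tau|+O(1)$. \qed

\bigskip
\section{Vandermonde matrices, binomial matrices, jets}

Let $A_1,A_2,\dots$ be the distinct numbers among the $e^{2\pi i\alpha_\nu}$,
and let $\mu(A_j)$ be the number of times $A_j$ occurs. Of the indices
$\alpha_\nu$ with $e^{2\pi i\alpha_\nu}=A_j$, let $a_j$ be the one with the
least real part. Define $B_j$, $\mu(B_j)$, $b_j$ from the $\beta_\nu$ in the
same way, except that $b_j$ has the greatest real part.

\para{The matrices.}
There are $n$ pairs $(j,r)$ with $0\le r<\mu(A_j)$. As in \cite{GM}, define
$n\times n$ matrices $V_A$ and $D_A$ by
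$$
(V_A)_{(j,r),\,k}=(l-k)^rA_j^{\,l-k}\quad(0\le k<n),\qquad
(D_A)_{(j,r),\,(j',r')}=\delta_{jj'}\binom r{r'}A_j,
$$
with $0^0=1$. Define $V_B$ and $D_B$ likewise.

\para{Jets.}
Put $\partial=\frac1{2\pi i}\frac{d}{dt}$. To an entire function $F(t)$ attach
two columns of length $n$:
$$
J_AF=\bigl(\partial^rF(a_j)\bigr)_{j,\ r<\mu(A_j)},\qquad
J_BF=\bigl(\partial^rF(b_j+1)\bigr)_{j,\ r<\mu(B_j)}.
$$
Since $\partial e^{2\pi ipt}=p\,e^{2\pi ipt}$, we have, for any column
$\mathbf x=(x_0,\dots,x_{n-1})^\tr$,
\begin{equation}\label{jets}
J_A\Bigl(\sum_{k=0}^{n-1}x_ke^{2\pi i(l-k)t}\Bigr)=V_A\mathbf x,\qquad
J_A(e^{2\pi it}F)=D_A\,J_AF.
\end{equation}
The second formula is the Leibniz rule. Both hold with $B$ in place of $A$.

\bigskip
\section{Local series}

\para{The two halves.}
Put
$$
S^+(t,z)=\sum_{m\ge0}\G(t+m)\,z^{t+m}\quad(\rho<1),\qquad
S^-(t,z)=\sum_{m<0}\G(t+m)\,z^{t+m}\quad(\rho>1).
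$$
By Proposition \ref{ratio} these series converge geometrically, locally
uniformly in $(t,z)$, for all $t\in\C$. They are therefore holomorphic and may
be differentiated termwise. Put $S_A=J_AS^+$ and $S_B=J_BS^-$. The entries of
these columns are the local series of \cite{GM}:
$$
S_{A_j,r}=\sum_{m\ge0}\partial^r\bigl(\G(t+m)z^{t+m}\bigr)\Big|_{t=a_j},\qquad
S_{B_j,r}=\sum_{m\ge0}\partial^r\bigl(\G(t-m)z^{t-m}\bigr)\Big|_{t=b_j}.
$$

\para{Proposition.}\label{vanish}
One has $J_AS^-=0$ and $J_BS^+=0$.

\pf If $m<0$, then $a_j+m-\alpha_\nu+1$ is a non--positive integer for
$\mu(A_j)$ values of $\nu$. So every term of $S^-$ vanishes to order at least
$\mu(A_j)$ at $t=a_j$. If $m\ge0$, then $\beta_\nu-b_j-m$ is a non--positive
integer for $\mu(B_j)$ values of $\nu$. So every term of $S^+$ vanishes to
order at least $\mu(B_j)$ at $t=b_j+1$. \qed

\para{Proposition.}\label{local}
One has $TS_A=D_AS_A$ and $TS_B=D_BS_B$. In each of the columns $S_A$, $S_B$
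the entries are linearly independent.

\pf The argument is the standard one, cf.\ \cite[\S3]{GM}. Since
$TS^\pm=e^{2\pi it}S^\pm$, the two formulas follow from \eqref{jets}. The first
of them gives
$$
(T-A_j)^rS_{A_j,r}=r!\,A_j^r\,S_{A_j,0},\qquad (T-A_j)^{r+1}S_{A_j,r}=0.
$$
As no $\beta_\nu-a_j$ is an integer, $\G(a_j+m)\ne0$ for large $m$, and so
$S_{A_j,0}\ne0$. Hence for fixed $j$ the $S_{A_j,r}$ are independent elements
of the generalized $A_j$--eigenspace of $T$, and the sum of these eigenspaces
is direct. The same reasoning applies to $S_B$, because $\G(b_j-m)\neq0$ for
large $m$. \qed

\bigskip
\section{Solutions on the cut plane}

\para{Continuation.}\label{cont}
Put $g(s,z)=P(s)\G(s)z^s$. By \eqref{rec} we have
$L(\G(s)z^s)=g(s,z)-g(s+1,z)$. The sums telescope, and
$$
LS^\pm(t,z)=\pm g(t,z).
$$
Let $Y^\pm=(S^\pm,\theta S^\pm,\dots,\theta^{n-1}S^\pm)^\tr$ and
$\mathbf e=(0,\dots,0,1)^\tr$. Let $\Phi(z)$ be the Wronskian matrix, with
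respect to $\theta$, of a basis of $W$. For any point $z_\pm\in U$ in the domain
of the series $S^\pm$, variation of constants gives
\begin{equation}\label{voc}
Y^\pm(t,z)=\Phi(z)\left(\Phi(z_\pm)^{-1}Y^\pm(t,z_\pm)
\pm\int_{z_\pm}^z\Phi(w)^{-1}\mathbf e\;
\frac{g(t,w)}{1-\lambda w}\,\frac{dw}w\right).
\end{equation}
This formula continues both $S^+$ and $S^-$ holomorphically to $\C\times U$.
There we put
$$
S=S^++S^-.
$$
Then $LS=0$. The identities $S^\pm(t+1,z)=S^\pm(t,z)\mp\G(t)z^t$ hold for the
series, and hence for their continuations. Adding them, we get
$S(t+1,z)=S(t,z)$.

\para{Theorem.}\label{trig}
There are $f_0,\dots,f_{n-1}\in W$ such that
$$
S(t,z)=\sum_{k=0}^{n-1}f_k(z)\,e^{2\pi i(l-k)t}\qquad(t\in\C,\ z\in U).
$$

\pf Being entire and periodic in $t$, the function $S$ has a Laurent expansion
in $e^{2\pi it}$:
$$
S(t,z)=\sum_{p\in\Z}c_p(z)\,e^{2\pi ipt},\qquad
c_p(z)=\int_{i\tau}^{1+i\tau}S(t,z)\,e^{-2\pi ipt}\,dt
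\quad\text{for every }\tau\in\R.
$$
The integral shows that $c_p\in W$.

Fix $z=\rho e^{2\pi i\phi}\in U$. In \eqref{voc} take the points
$z_+=\frac14e^{2\pi i\phi}$ and $z_-=4e^{2\pi i\phi}$ on the same ray as $z$,
and integrate along that ray. Let $t=\sigma+i\tau$ with $0\le\sigma\le1$ and
$|\tau|$ large, and put
$$
E(t)=|\tau|^n\,|\G(t)|\,e^{-2\pi\phi\tau}.
$$
For $w$ on the ray, $|w^t|=|w|^\sigma e^{-2\pi\phi\tau}$. Hence
$g(t,w)=O(E(t))$ uniformly on the two segments of integration. Since
$|t+m|\ge|\tau|$, Proposition \ref{ratio} gives
$|\G(t+m)|\le2^{|m|}|\G(t)|$ for all $m\in\Z$. Therefore, for $0\le k<n$,
$$
|\theta^kS^\pm(t,z_\pm)|\le|\G(t)\,z_\pm^t|\sum_{m\ge0}(|t|+m)^k\,2^{-m}=O(E(t)).
$$
Nothing else on the right of \eqref{voc} depends on $t$. Thus
$S(t,z)=O(E(t))$, and by Proposition \ref{strip}
$$
c_p(z)=O\bigl(|\tau|^{n+N}e^{\pi n|\tau|+2\pi(p-\phi)\tau}\bigr).
$$
If $|p-\phi|>n/2$, let $\tau$ tend to infinity with the sign opposite to that of
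$p-\phi$. This gives $c_p(z)=0$. By the definition of $U$, the remaining
integers $p$ satisfy $l-n<p<l+1$. Put $f_k=c_{l-k}$. \qed

\bigskip
\section{Hypergeometric monodromy}

Write $f=(f_0,\dots,f_{n-1})^\tr$.

\para{Corollary.}\label{conn}
The columns $S_A$ and $S_B$ continue to bases of $W$, the matrices $V_A$ and
$V_B$ are invertible, and
$$
S_A=V_Af,\qquad S_B=V_Bf.
$$

\pf The identities of Proposition \ref{vanish} persist on $U$ by analytic
continuation. Hence $S_A=J_AS$ and $S_B=J_BS$ on $U$, and the two formulas
follow from Theorem \ref{trig} and \eqref{jets}. In particular the entries of
$S_A$ and $S_B$ lie in $W$. By Proposition \ref{local} each column is a basis.
A linear relation among the rows of $V_A$ or $V_B$ would give one among the
entries of $S_A$ or $S_B$, so both matrices are invertible. \qed

\para{Theorem}\label{main}
(Golyshev--Mellit \cite[5.8]{GM} for real indices).
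Let $\alpha_\nu,\beta_\nu\in\C$ with no $\alpha_\nu-\beta_{\nu'}$ an integer,
and let $l-\frac n2<\frac1{2\pi}\arg z<l+1-\frac n2$. The monodromies of
$\mathcal H_\lambda(\alpha,\beta)$, $\lambda=(-1)^n$, around $0$ and $\infty$
have the following matrices. In the basis $S_{A_j,r}$,
\begin{enumerate}
\item $M_0^A=D_A^\tr$,
\smallskip
\item $M_\infty^A=\bigl(V_AV_B^{-1}D_B^{-1}V_BV_A^{-1}\bigr)^\tr$.
\end{enumerate}
In the basis $S_{B_j,r}$,
\begin{enumerate}
\setcounter{enumi}{2}
\item $M_0^B=\bigl(V_BV_A^{-1}D_AV_AV_B^{-1}\bigr)^\tr$,
\smallskip
\item $M_\infty^B=\bigl(D_B^{-1}\bigr)^\tr$.
\end{enumerate}

\pf Proposition \ref{local} says that $M_0S_A=D_AS_A$ and
$M_\infty S_B=D_B^{-1}S_B$. These are (i) and (iv). By Corollary \ref{conn},
$S_A=CS_B$ with $C=V_AV_B^{-1}$. Hence
$$
M_\infty S_A=CD_B^{-1}C^{-1}S_A,\qquad M_0S_B=C^{-1}D_AC\,S_B,
$$
which are (ii) and (iii). \qed

\para{Remark.}
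The proof does not require it, but $f$ is the same basis that \cite{GM} obtains
from the inverse Fourier transform $h$ of $\G$. Indeed, the ratio
$|Q(s)/P(s+1)|$ is $1+O(1/|s|)$, so $\G$ has polynomial growth on $\R$ by
\eqref{rec}. Thus $h$ is the distributional limit, as $\varepsilon\to0+$, of
$h_\varepsilon(\phi)=\int_\R\G(s)e^{-\varepsilon|s|+2\pi i\phi s}\,ds$. Cutting
$\R$ at the integers, we get for $z=e^{2\pi i\phi}\in U$ and $p\in\Z$
$$
h_\varepsilon(\phi-p)=\int_0^1
\bigl(S^+(t,e^{-\varepsilon}z)+S^-(t,e^{\varepsilon}z)\bigr)e^{-2\pi ipt}\,dt.
$$
The right side tends to $c_p(z)$ locally uniformly in $\phi$. So
$f_k(e^{2\pi i\phi})=h(\phi-l+k)$, and Corollary \ref{conn} recovers
\cite[5.6, 5.7]{GM} as well.

\para{Remark.}
By \eqref{jets}, $D_A$ takes the $k$--th column of $V_A$ to the $(k-1)$--st for
$k\ge1$, and similarly for $B$. So $M_0$ and $M_\infty^{-1}$ act in the basis
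$f$ by companion matrices, as in Levelt's theorem \cite[Theorem 3.5]{BH}; cf.\
\cite[2.3, 5.9]{GM}.

\bigskip

\end{document}
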